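\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\E}{\mathcal{E}_q}
\newcommand{\Hur}{\mathsf{Hur}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\sgn}{sgn}

\title[Minimal Ramification over Large Finite Fields]{A Short Proof of the Quantitative Minimal Ramification Theorem over Large Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

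\begin{document}

\begin{abstract}
We give a short proof of Shusterman's theorem counting the $G$-extensions of $\F_q(T)$ with as few ramified primes as possible, in the limit $q \to \infty$.
The original argument requires an ineffectively large number of branch points of each inertia type.
Ours shows that any number greater than $[G:Z(G)]$ will do.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G \neq \{1\}$, and distinct nontrivial conjugacy classes $C_1, \dots, C_k$ of $G$ whose union $C$ generates $G$.
We require that whenever $C_j$ contains an element $x$, it contains all the generators of $\langle x \rangle$.
The case of greatest interest is $k = d_\lhd(G)$, the smallest number of conjugacy classes that can generate $G$.

A tame extension of $\mathbb Q$ with Galois group $G$ ramifies at $d_\lhd(G)$ or more primes.
\cite{BM} conjectures that this bound is attained, and predicts how often.
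\cite[Conjecture 1.9]{Sh} transfers the prediction to the following families of function fields.

\begin{defi}
Let $q$ be a prime power coprime to $|G|$, and let $n_1, \dots, n_k$ be positive integers with sum $n$.
We write $\E = \E^C(G;n_1, \dots, n_k)$ for the set of Galois extensions $K$ of $\F_q(T)$ in a fixed separable closure, equipped with an isomorphism $\operatorname{Gal}(K/\F_q(T)) \cong G$, that have the following properties.
\begin{itemize}
\item The field $\F_q$ is algebraically closed in $K$, and $\infty$ splits completely in $K$.
\item Each nontrivial inertia subgroup is generated by an element of $C$.
\item For each $j$, the product $D_K(j)$ of the monic irreducible polynomials whose inertia subgroups are generated by elements of $C_j$ has degree $n_j$.
\end{itemize}
The set of monic irreducible polynomials that ramify in $K$ is denoted by $\ram(K)$.
\end{defi}

Passing to isomorphism classes would divide all the counts below by $[G:Z(G)]$, with no effect on the results.
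Note that $|\ram(K)| \geq k$, with equality exactly when all the $D_K(j)$ are irreducible.

Let $m_j$ be the order in $G/Z(G)$ of an element $x \in C_j$.
The centralizer of $x$ contains the group $\langle x \rangle Z(G)$ of order $m_j|Z(G)|$, and $G/Z(G)$ acts faithfully on $C$, so
\begin{equation} \label{Threshold}
m_j|C_j| \leq [G:Z(G)] \leq |C|! \, .
\end{equation}
Our goal is the following theorem.
Implied constants, here and later, may depend on $G$, $C$, and $n_1, \dots, n_k$, but not on $q$.

\begin{thm} \label{Main}
Let $q$ range over the prime powers coprime to $|G|$.
If $n_j > |C_j|$ for at least one $j$, then
\[
\sum_{K \in \E} (-1)^{|\ram(K)|} = O\left( \frac{|\E|}{\sqrt q} \right).
\]
If $n_j > m_j|C_j|$ for all $j$, for instance if all the $n_j$ exceed $[G:Z(G)]$, then
\[
\sum_{K \in \E} \mathbf 1_{|\ram(K)| = k} = \frac{|\E|}{n_1 \cdots n_k} + O\left( \frac{|\E|}{\sqrt q} \right).
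\]
\end{thm}

For $k = d_\lhd(G)$ this is \cite[Theorem 1.10]{Sh}, with the same error term.
The second part is proved there for $n_j$ larger than an ineffective function of $|C|$; by \eqref{Threshold}, our bound is an explicit one of this kind.
We also obtain the joint distribution of the factorization types of those $D_K(j)$ for which $n_j > m_j|C_j|$, with no condition on the other degrees, see Section~\ref{Irreducibles}.

The difficult step in \cite{Sh} is a large monodromy theorem, for which two proofs are given.
One passes through the structure groups of products of racks and a criterion for homogeneous permutation groups, and the other through invariable generation.
Both use theorems of Jordan on primitive groups, and a Goursat-type analysis of subgroups of direct products.
More recently, \cite{ES} has obtained results in the harder regime where $q$ is large but fixed and $n \to \infty$.
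As explained there, the count of extensions with one ramified prime rests on a representation stability theorem from \cite{LL}, which itself uses the large monodromy theorem of \cite{Sh}.

We prove large monodromy by exhibiting the required transpositions directly.
From the theory of permutation groups we need only that the transpositions moving a given point generate the symmetric group.
The remaining inputs are standard facts about Hurwitz schemes, also used in \cite{Sh}, and the theorems of Lang and Lang--Weil.
They are stated in Section~\ref{Inputs}.

\section{Sketch of a Proof of Theorem \ref{Main}}

Choose a partition $\{1, \dots, n\} = I_1 \sqcup \dots \sqcup I_k$ with $|I_j| = n_j$, and put
\[
S = \Sym(I_1) \times \dots \times \Sym(I_k) \leq S_n.
\]
Consider the space $X$ of covers of $\mathbb P^1$ as in the introduction, with the branch points of type $C_j$ labeled by the elements of $I_j$.
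The group $S$ acts on $X$ by changing the labels.
For large $q$, the way the polynomials $D_K(j)$ factor is controlled by the stabilizers in $S$ of the connected components of $X$.
These components are described by the next definition, in which $x^y = y^{-1}xy$.

\begin{defi} \label{Words}
A \emph{letter} is a symbol $[x]_a$ with $x \in C_j$ and $a \in I_j$ for some $j$.
We call $x$ its \emph{value} and $a$ its \emph{label}.
A \emph{word} is a finite sequence of letters.
We write $w \sim w'$ if $w'$ can be reached from $w$ by applying to adjacent letters the moves
\begin{equation} \label{Move}
[x]_a [y]_b \longrightarrow [y]_b [x^y]_a
\end{equation}
and their inverses.
A word is \emph{complete} if each of $1, \dots, n$ occurs in it exactly once as a label, and its values generate $G$.
For a complete word $w$ we put
\[
H_w = \{\sigma \in S : \sigma w \sim w\},
\]
where $\sigma w$ is obtained by replacing every letter $[x]_a$ of $w$ with $[x]_{\sigma(a)}$.
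\end{defi}

Moves preserve completeness and commute with relabeling.
Hence $S$ acts on the equivalence classes of complete words, and $H_w$ is the stabilizer of the class of $w$.
In particular, $H_w$ is a group that depends only on this class.
For $w = [x_1]_1 \cdots [x_n]_n$ it is the group studied in \cite{Sh}, namely the image in $S_n$ of the stabilizer of $(x_1, \dots, x_n)$ in the braid group.

\begin{thm} \label{Monodromy}
Let $w$ be a complete word, and let $1 \leq j \leq k$.
If $n_j > |C_j|$, then $H_w$ contains a transposition.
If $n_j > m_j|C_j|$, then $H_w$ contains $\Sym(I_j)$.
\end{thm}

The proof combines two known observations, both of which we prove below.
The first is that two letters of equal value can trade labels.
This is \cite[Lemma 4.34]{Sh}, and the first assertion of Theorem~\ref{Monodromy} is deduced from it there just as it is here.
The second is that a block of letters with central product can be conjugated at will, provided the other letters generate $G$.
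This goes back to Conway--Parker and Fried--V\"olklein \cite[Appendix]{FV}, and versions of it appear in \cite{EVW}, \cite[Lemma 4.5]{Lo}, \cite{Se}, and the proof of \cite[Proposition 4.22]{Sh}.

What we add is the way they are combined.
Conjugating the block disturbs neither the values nor the labels of the other letters.
One block can therefore be made to match each letter of type $C_j$ in turn, and to trade labels with it.

\section{Braid Moves on Labeled Words}

\subsection{Proof of Theorem \ref{Monodromy}}

Using \eqref{Move}, a letter can be carried to the left without any change in its value.
Only the letters that it passes are affected.

\begin{lem} \label{Swap}
If the letters labeled $a$ and $b$ in a complete word $w$ have the same value, where $a \neq b$, then $(a \ b) \in H_w$.
\end{lem}

\begin{proof}
Carry the later of the two letters to the left until they are adjacent.
This does not change $H_w$.
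The move $[x]_a[x]_b \to [x]_b[x]_a$ now has the same effect as relabeling by $(a \ b)$.
\end{proof}

For a word $u$ and $g \in G$, let $u^g$ be the word obtained by replacing every letter $[x]_a$ of $u$ with $[x^g]_a$.

\begin{lem} \label{Block}
Let $u$ and $v$ be words such that the product of the values of $u$ lies in $Z(G)$, and the values of $v$ generate $G$.
Then $uv \sim u^g v$ for every $g \in G$.
\end{lem}

\begin{proof}
For a letter $t$ of value $y$ we have
\[
tu \sim ut, \qquad ut \sim tu^y.
\]
Indeed, carrying the letters of $u$ to the left past $t$ conjugates $y$ by their product, which is central, and carrying $t$ to the left past $u$ conjugates $u$ by $y$.
The first relation also holds for every conjugate of $u$, as it has the same product.
So if $v = v'tv''$, then
\[
uv \sim v' u t v'' \sim v' t u^y v'' \sim u^y v.
\]
Since $G$ is finite, $g$ is a product of values of $v$, and we apply this step once for each factor.
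\end{proof}

\begin{proof}[Proof of Theorem~\ref{Monodromy}]
If $n_j > |C_j|$, then two letters of $w$ have the same value, and Lemma~\ref{Swap} gives a transposition.

If $n_j > m_j|C_j|$, then some $x \in C_j$ is the value of at least $m_j + 1$ letters.
Carry the first $m_j$ of them to the beginning of the word, keeping their order.
None of the letters of value $x$ is passed in the process.
Thus $w \sim uv$, where $u$ consists of $m_j$ letters of value $x$, and $x$ is also a value of $v$.
The values of $v$ therefore generate $G$, and since $x^{m_j} \in Z(G)$, Lemma~\ref{Block} gives $w \sim u^g v$ for all $g \in G$.

Fix a label $a$ occurring in $u$, and let $b \in I_j \setminus \{a\}$.
If $b$ occurs in $u$, put $g = 1$.
If $b$ occurs in $v$, the value of its letter lies in $C_j$, so we can write it as $x^g$.
In both cases the letters labeled $a$ and $b$ in $u^g v$ have the same value, so $(a \ b) \in H_w$ by Lemma~\ref{Swap}.
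These transpositions generate $\Sym(I_j)$.
\end{proof}

\subsection{Racks}

This subsection is not needed for Theorem~\ref{Main}.
It shows that the same argument gives the large monodromy theorems of \cite[Theorem 2.4, Theorem 4.32, Corollary 4.37]{Sh} in their full generality.

Let $R$ be a finite rack, that is, a finite set with an operation $z^x$ for which the maps $\rho_x \colon z \mapsto z^x$ are permutations (acting on the right) that satisfy $\rho_{x^y} = \rho_y^{-1}\rho_x\rho_y$.
It is a quandle if $x^x = x$ for all $x$.
In this subsection $C_1, \dots, C_k$ are the orbits on $R$ of the group $\Inn(R)$ generated by the $\rho_x$, and $m_j$ is the order of $\rho_x$ for $x \in C_j$.
We keep Definition~\ref{Words}, except that the generation condition now asks that the permutations $\rho_x$ attached to the values generate $\Inn(R)$.
This condition is preserved by moves.
It holds when the values generate $R$, because $\{x : \rho_x \in \Gamma\}$ is closed under the rack operation for every subgroup $\Gamma$ of $\Inn(R)$.

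\begin{prop}
Let $w$ be a complete word with values in $R$.
If $R$ is a quandle and $n_j > m_j|C_j|$, then $H_w \supseteq \Sym(I_j)$.
For any $R$, if $n_j > \max\{m_j,2\}|C_j|$, then $H_w \supseteq \Alt(I_j)$.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{Block} works with $\Inn(R)$ in place of $G$ whenever $u$ consists of $m$ letters of one value $x$ with $\rho_x^m = 1$.
For a quandle Lemma~\ref{Swap} holds too, so the proof of Theorem~\ref{Monodromy} applies unchanged.

In a general rack, suppose that the letters labeled $a,b,c$, in this order, have the same value $x$, and make them adjacent by carrying the last two to the left.
For $i \in \mathbb Z$ let $x_i$ be the image of $x$ under $\rho_x^i$.
Then $\rho_{x_l} = \rho_x$ for all $l$, so $x_i^{x_l} = x_{i+1}$ and
\[
[x_0]_a[x_0]_b[x_0]_c \sim [x_{-1}]_b[x_0]_a[x_0]_c \sim [x_{-1}]_b[x_0]_c[x_1]_a
\sim [x_0]_c[x_0]_b[x_1]_a \sim [x_0]_c[x_0]_a[x_0]_b.
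\]
Hence $H_w$ contains the $3$-cycles on $\{a,b,c\}$.
Now follow the proof of Theorem~\ref{Monodromy} with a block $u$ of length $\max\{m_j,2\}$, fixing two labels $a,a'$ in $u$.
We get $(a \ a' \ b) \in H_w$ for all $b \in I_j \setminus \{a,a'\}$, and these $3$-cycles generate $\Alt(I_j)$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

The passage from Theorem~\ref{Monodromy} to Theorem~\ref{Main} is an instance of Chebotarev's theorem for varieties over finite fields, compare \cite[Section 4]{En}.
Since our varieties may be disconnected, and Frobenius may permute their components, we carry out the classical twisting argument in full.

\subsection{Standard Inputs} \label{Inputs}

We work over $\mathbb Z[1/|G|]$, and assume that $n \geq 2$, as is the case in both parts of Theorem~\ref{Main}.
Let $\PConf^n \subseteq \mathbb A^n$ be the affine scheme of $n$-tuples with distinct coordinates, and put $\Conf^n = \PConf^n/S_n$.
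The quotient $\PConf^n/S$ parametrizes $k$-tuples of pairwise coprime monic separable polynomials of degrees $n_1, \dots, n_k$.
We use three results from the literature.

\smallskip
\noindent (A) \emph{Hurwitz schemes} (\cite[Sections 11 and 12]{LWZB}, building on work of Wewers, see \cite{RW}).
There is a finite \'etale cover $\Hur \to \PConf^n/S$ that parametrizes connected $G$-covers of $\mathbb P^1$ unramified at $\infty$, with a marked point over $\infty$, whose branch locus consists of $n_j$ points of type $C_j$ for each $j$.
On $\F_q$-points it is the map on $\Hur(\F_q) = \E$ given by $K \mapsto (D_K(1), \dots, D_K(k))$.
The fiber of $\Hur(\mathbb C)$ over a base point $\{t_1, \dots, t_n\} \in \Conf^n(\mathbb C)$ is the set of tuples $(x_1, \dots, x_n) \in C^n$ that generate $G$, have product $1$, and have $n_j$ entries in $C_j$ for each $j$, the type of $t_i$ being the class of $x_i$.
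The standard generator of the braid group $\pi_1(\Conf^n(\mathbb C))$ that exchanges $t_i$ and $t_{i+1}$ acts on this fiber by replacing $(x_i,x_{i+1})$ with $(x_{i+1}, x_i^{x_{i+1}})$.

\smallskip
\noindent (B) \emph{Specialization} (\cite[Lemma 7.6 and Proposition 7.7]{EVW}, in degree $0$).
Let $p \neq \ell$ be primes, let $Y$ be a finite \'etale cover of $\PConf^n$ over $\mathbb Z_p$, and let a finite group act compatibly on $Y$ and $\PConf^n$.
Then $H^0(Y_{\overline{\mathbb Q}_p}, \F_\ell)$ and $H^0(Y_{\overline{\F}_p}, \F_\ell)$ are isomorphic as modules over this group.
Here $H^0$ is just the space of $\F_\ell$-valued functions on the set of connected components.

\smallskip
\noindent (C) \emph{The theorems of Lang and Lang--Weil} (\cite{La, LW}).
Let $F$ be the map raising coordinates to the $q$th power.
Every element of $\operatorname{GL}_M(\Fbar)$ is of the form $F(A)^{-1}A$.
An $F$-stable irreducible closed subvariety of $\mathbb A^M_{\Fbar}$ of dimension $n$ and degree at most $d$ has $q^n + O_{M,d}(q^{n-1/2})$ points fixed by $F$.

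\subsection{Components}

We define
\[
X = \Hur \times_{\PConf^n/S} \PConf^n.
\]
This is an $S$-torsor over $\Hur$.
It is finite \'etale over $\PConf^n$, so it is affine and smooth of relative dimension $n$, and its geometric fibers have $O(1)$ connected components, all of them irreducible.

\begin{lem} \label{Transfer}
Let $N$ be a normal subgroup of $S$ such that $NH_w = S$ for every complete word $w$.
Then the stabilizer $H_V \leq S$ of every connected component $V$ of $X_{\Fbar}$ satisfies $NH_V = S$.
\end{lem}

\begin{proof}
A point of $X(\mathbb C)$ over $\{t_1, \dots, t_n\}$ is a tuple $(x_1, \dots, x_n)$ as in (A), together with distinct labels $a_i$ for the points $t_i$, where $a_i \in I_j$ if $x_i \in C_j$.
In other words, it is a complete word $[x_1]_{a_1} \cdots [x_n]_{a_n}$ whose values have product $1$.
Labels travel with the branch points, so the generators of the braid group act by the moves \eqref{Move}.
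The components of $X(\mathbb C)$ thus correspond, $S$-equivariantly, to the equivalence classes of these words.
This proves the assertion for the components of $X$ over $\mathbb C$, and hence over any algebraically closed field of characteristic $0$.

For a finite $S$-set $\Omega$, all the stabilizers $H$ satisfy $NH = S$ if and only if $N$ and $S$ have the same orbits on $\Omega$.
This happens if and only if every $N$-invariant function $\Omega \to \F_\ell$ is $S$-invariant.
The last condition depends only on the $S$-module of such functions, so (B) carries it from characteristic $0$ to $\Fbar$.
\end{proof}

\subsection{Counting Points}

For $K \in \E$, let $\sigma_K$ be the conjugacy class in $S$ whose cycle lengths on $I_j$ are the degrees of the irreducible factors of $D_K(j)$, for each $j$.

\begin{prop} \label{Equidistribution}
Let $N$ be as in Lemma~\ref{Transfer}, and let $f \colon S \to [-1,1]$ be a class function that factors through $S/N$ and has mean $0$.
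Then
\[
\sum_{K \in \E} f(\sigma_K) = O\left( \frac{|\E|}{\sqrt q} \right).
\]
\end{prop}

\begin{proof}
A point $z \in X(\Fbar)$ lies over some $K \in \Hur(\F_q)$ if and only if $Fz = \sigma z$ for some $\sigma \in S$.
Such a $\sigma$ is unique, and it belongs to $\sigma_K$ because it records the action of $F$ on the roots of the $D_K(j)$.
There are $|S|$ points over each $K$, so
\begin{equation} \label{Unfold}
|S| \sum_{K \in \E} f(\sigma_K) = \sum_{V} \sum_{\sigma \in S} f(\sigma) \cdot |\{z \in V(\Fbar) : Fz = \sigma z\}|,
\end{equation}
where $V$ runs over the connected components of $X_{\Fbar}$.

The set on the right is empty unless $FV = \sigma V$.
To count it in that case, fix a finite $S$-stable set of generators of the coordinate ring of $X$ over $\mathbb Z[1/|G|]$.
It embeds $X$ in some $\mathbb A^M$, independently of $q$, with $S$ acting by permutation matrices.
By B\'ezout's inequality $V$ has degree $O(1)$.
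Use (C) to write $\sigma = F(A)^{-1}A$, so that $F(Az) = A\sigma^{-1}Fz$ for all $z$.
Then $AV$ is $F$-stable, it has the same degree as $V$, and its $F$-fixed points are the points $Az$ with $z \in V(\Fbar)$ and $Fz = \sigma z$.
By (C) there are $q^n + O(q^{n-1/2})$ of these, and \eqref{Unfold} becomes
\begin{equation} \label{Count}
|S| \sum_{K \in \E} f(\sigma_K) = q^n \sum_{V} \ \sum_{\sigma \, : \, \sigma V = FV} f(\sigma) + O(q^{n-1/2}).
\end{equation}

Each inner sum is either empty or taken over a coset of $H_V$.
By Lemma~\ref{Transfer} such a coset maps onto $S/N$, with fibers of equal size, so the inner sum vanishes.
Therefore $\sum_K f(\sigma_K) = O(q^{n-1/2})$.

It remains to see that $q^n = O(|\E|)$ when $\E$ is nonempty, there being nothing to prove otherwise.
In this case $Fz = \sigma z$ for some $z$ and $\sigma$, so $FV = \sigma V$ for the component $V$ containing $z$.
The derivation of \eqref{Count} is also valid for the constant function $1$, and it gives $|S| \cdot |\E| \geq q^n - O(q^{n-1/2})$.
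This suffices for large $q$, and for the finitely many other $q$ we use $|\E| \geq 1$.
\end{proof}

\subsection{The M\"obius Function}

Suppose that $n_j > |C_j|$ for some $j$.
Then $\sgn \colon S \to \{\pm 1\}$ is onto, so it has mean $0$.
Let $N$ be its kernel.
By Theorem~\ref{Monodromy} every $H_w$ contains a transposition, so $NH_w = S$.
A permutation in $\sigma_K$ has $|\ram(K)|$ cycles, hence
\[
(-1)^{|\ram(K)|} = (-1)^n \sgn(\sigma_K).
\]
Proposition~\ref{Equidistribution} with $f = \sgn$ now gives the first part of Theorem~\ref{Main}.

\subsection{Irreducible Polynomials and Other Factorization Types} \label{Irreducibles}

Let $J$ be a nonempty set of indices with $n_j > m_j|C_j|$ for all $j \in J$, and put $N = \prod_{j \notin J} \Sym(I_j)$.
By Theorem~\ref{Monodromy} we have $NH_w = S$ for every complete word $w$.
Choose a conjugacy class $\Delta_j$ of $\Sym(I_j)$ for each $j \in J$, and let $f$ be the indicator function of $N \times \prod_{j \in J} \Delta_j$ minus its mean.
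Proposition~\ref{Equidistribution} gives
\[
|\{K \in \E : D_K(j) \text{ has factorization type } \Delta_j \text{ for all } j \in J\}|
= |\E| \prod_{j \in J} \frac{|\Delta_j|}{n_j!} + O\left( \frac{|\E|}{\sqrt q} \right).
\]
Under the hypothesis of the second part of Theorem~\ref{Main} we may take $J = \{1, \dots, k\}$, and let $\Delta_j$ be the class of $n_j$-cycles.
Then $|\Delta_j|/n_j! = 1/n_j$, and the left hand side counts the $K \in \E$ with $|\ram(K)| = k$.
This completes the proof. \qed

\end{document}
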